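\documentclass{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Adaptive synchronization of chaotic networks with arbitrarily large synchronizability and no bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider networks of identical chaotic systems in which each node receives a single scalar signal through unknown, drifting couplings. Sorrentino, Barlev, Cohen, and Ott found numerically that adapting to such couplings lowers the synchronizability and leaves wide regions of bubbling, and they left open whether the loss is general. We give an adaptive strategy whose master stability function is known in closed form on every orbit. With an update time $T$, it reaches any synchronizability ratio below $\coth^2(hT/2)$, where $h$ is the largest Lyapunov exponent. No strategy that alternates between listening and acting at the same rate does better, even if the couplings are known. For small $T$ the strategy synchronizes any given directed network with a spanning tree, and a nonlinear error bound excludes bubbling. We verify the required observability and controllability conditions analytically for the R\"ossler system. We also show that, for a suitable R\"ossler output, the original adaptive scheme has an infinite synchronizability ratio while the nonadaptive scheme does not.
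\end{abstract}

\maketitle

\textbf{A node that hears only a weighted sum of its neighbors' outputs must decide whether a discrepancy comes from a change in the weights or from a loss of synchrony. We show that the two causes can be separated, exactly to first order, if the nodes briefly stop responding to what they hear. Each node can then correct its whole state through one scalar input. The range of networks that synchronize grows without bound as this cycle is shortened, and small noise, mismatch, and drift cannot produce large bursts. No pilot signal is sent, and the input vanishes on the synchronized chaotic orbit.}

\section{Introduction}

The master stability function \cite{FY,PC} reduces the stability of a synchronized network to a condition on the eigenvalues of its coupling matrix. If this function is negative for $\xi^-<\xi<\xi^+$, the synchronizability ratio $s=\xi^+/\xi^-$ limits the spread of eigenvalues that can be tolerated \cite{BP}. We write $s_t$ for the ratio belonging to a typical chaotic orbit, and $s_p$ for the ratio obtained when all orbits in the attractor must be stable. When typical orbits are stable but others are not, small disturbances cause large intermittent bursts, known as bubbling \cite{ABS}.

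Sorrentino and Ott \cite{SO} proposed an adaptive scheme for nodes that receive one aggregate signal and do not know the coupling strengths. Its master stability function was derived by Sorrentino, Barlev, Cohen, and Ott \cite{SBCO}. For a R\"ossler example they computed $s_t=23.5$ and $s_p=10.5$ without adaptation. Adaptation always gave smaller values, and for an interval of adaptation rates no coupling was both stable and free of bubbling. They left open whether adaptation lowers synchronizability in general. The scheme was realized with optoelectronic oscillators \cite{Rav,Coh}, for which faster adaptation again gave a smaller stability region \cite{Coh}.

Later advances concern different settings. The master stability approach was extended to networks whose links evolve by a prescribed rule \cite{Ber}. Switching or modulating a diffusive coupling was found to widen the stable range, in some examples without bound \cite{Sch,Li,Naz}, but forming a diffusive coupling from an aggregate signal requires the total coupling strength to be known. Unknown channel weights have been handled in consensus problems by sending a known constant on a second channel \cite{Mol}.

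In this paper we keep the single signal and the unknown couplings of Ref.~\cite{SBCO}, and we remove both the limit on synchronizability and the bubbling. In exchange, each node must use its own state and a model of its own dynamics. Several of our tools are classical. They are estimation and steering with Gramians \cite{Son}, alternation between observing and controlling \cite{Cor}, synchronization by occasional corrections \cite{AG}, and Chebyshev acceleration of consensus \cite{Mon}. Our main step is to estimate the unknown coupling jointly with the neighbors' displacement while all inputs are off. This eliminates the adaptation variables from the linearized dynamics of any network.

In Sec.~II we formulate the strategy. In Sec.~III we obtain its master stability function, a nonlinear error bound, and the optimal synchronizability. In Sec.~IV we treat the R\"ossler system and return to the question of Ref.~\cite{SBCO} for the original scheme. All of our results are analytical.

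\section{Formulation of the adaptive strategy}

We study the network
\begin{equation}
\dot x_i=F(x_i)+\Gamma U_i+f_i(t),\qquad r_i=\sum_jA_{ij}(t)H(x_j)+e_i(t),\qquad i=1,\dots,N. \label{net}
\end{equation}
Here $x_i\in\mathbb R^m$, $\Gamma$ is a constant vector, and the input $U_i$ and the output $H$ are scalars. The functions $F$ and $H$ are real analytic. The terms $f_i$ and $e_i$ represent noise and mismatch. Node $i$ receives $r_i$, but knows neither the $A_{ij}$ nor their sum $k_i=\sum_jA_{ij}>0$. The scheme of Refs.~\cite{SO,SBCO} is
\begin{equation}
U_i=\gamma[\sigma_ir_i-H(x_i)],\qquad \sigma_i=\frac{\langle r_iH(x_i)\rangle_\nu}{\langle r_i^2\rangle_\nu},\qquad \langle G\rangle_\nu=\int_{-\infty}^te^{-\nu(t-t')}G(t')\,dt'. \label{old}
\end{equation}

Let $L_{ij}=\delta_{ij}-A_{ij}/k_i$. One zero eigenvalue of $L$ belongs to $(1,\dots,1)^T$, and we call the other $N-1$ eigenvalues $\lambda$ transverse. A sender that has no inputs is included by giving it a self-link, so that its row of $L$ is zero.

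Let $\Phi^t$ be the flow of $F$, let $J(t,x)=D\Phi^t(x)$, and let $\Lambda$ be the compact invariant set on which synchronized motion is wanted. We define
\begin{equation}
h(x)=\limsup_{t\to\infty}\frac1t\ln\|J(t,x)\|,\qquad h_p=\lim_{t\to\infty}\frac1t\ln\max_{x\in\Lambda}\|J(t,x)\|.
\end{equation}
It is known that $h_p=\max_\Lambda h(x)$ \cite{Schr}. We assume $h_p>0$, and we impose two conditions at every $x\in\Lambda$.

\emph{(O) If $\rho H(\Phi^tx)+DH(\Phi^tx)J(t,x)\eta=0$ for all $t$, then $\rho=0$ and $\eta=0$.}

\emph{(C) If $\psi^TJ(t,x)^{-1}\Gamma=0$ for all $t$, then $\psi=0$.}

Condition (O) says that small changes of channel gain and of state can both be read from the output. Condition (C) is controllability of the variational equation. Neither involves the network. By analyticity, ``for all $t$'' can be replaced by ``for $t$ in any given interval.''

To follow the drift of $k_i$, we fix a degree $d\ge0$ (the choice $d=0$ is allowed). We introduce the column vectors
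\begin{equation}
Y(t,x)=\big[H,\ tH,\ \dots,\ t^dH,\ DH\,J(t,x)\big]^T,\qquad B(t,x)=J(t,x)^{-1}\Gamma,
\end{equation}
with $H$ and $DH$ evaluated at $\Phi^tx$. For a window length $\tau>0$ we set
\begin{equation}
G_o(x)=\int_0^\tau YY^T\,dt,\qquad G_c(x)=\int_{2\tau}^{3\tau}BB^T\,dt.
\end{equation}
Under (O) and (C), both matrices are invertible near $\Lambda$ for every $\tau$ and $d$ (Appendix I).

Time is divided into cycles $[t_n,t_{n+1}]$ with $4\tau\le t_{n+1}-t_n\le T$. Node $i$ begins its $n$th cycle at any time $t_{n,i}\in[t_n,t_n+\tau]$, so the clocks need only agree approximately. With $x=x_i(t_{n,i})$, it performs two steps.

\emph{Listening.} For a time $\tau$ it keeps $U_i=0$ and computes the least squares fit
\begin{equation}
[\pi_0,\dots,\pi_d,\eta_i^T]^T=G_o(x)^{-1}\int_0^\tau Y(t',x)\,r_i(t_{n,i}+t')\,dt',\qquad \sigma_i=1/\pi_0. \label{fit}
\end{equation}

\emph{Acting.} After waiting a further time $\tau$, it applies
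\begin{equation}
U_i(t_{n,i}+t')=\kappa_n\sigma_i\,B(t',x)^TG_c(x)^{-1}\eta_i,\qquad 2\tau\le t'\le3\tau. \label{act}
\end{equation}
At all other times $U_i=0$. The real gains $\kappa_n$ are the same at all nodes and have period $K$ in $n$.

All listening takes place before $t_n+2\tau$, and all acting takes place after it. The nodes transmit $H(x_i)$ throughout and nothing else. If the motion on $\Lambda$ has a smooth, increasing phase, no clocks are needed, because each node can time its cycles by its own phase (Appendix I).

\section{Stability analysis}

\subsection{Linearization and closed form of the master stability function}

We first take $A$ constant, $f_i=e_i=0$, and $t_{n,i}=nT$. On a synchronized orbit $r_i=k_iH$, so Eq.~(\ref{fit}) gives $\sigma_i=1/k_i$ and $\eta_i=0$. The inputs therefore vanish.

Now let the states $X_j=x_j(t_n)$ differ slightly. Every node moves freely during listening. Expanding about the orbit of node $i$, we have, to first order,
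\begin{equation}
r_i(t_n+t')=k_iH(\Phi^{t'}X_i)+DH(\Phi^{t'}X_i)J(t',X_i)\sum_jA_{ij}(X_j-X_i).
\end{equation}
However many neighbors there are, this is a linear combination of the components of $Y$. Hence, to first order,
\begin{equation}
\sigma_i=1/k_i,\qquad \sigma_i\eta_i=-\sum_jL_{ij}X_j. \label{sep}
\end{equation}
Thus a synchronization error has no first order effect on the estimated coupling. By variation of constants, the input (\ref{act}) has the same effect as displacing $X_i$ by $\int BU_i\,dt'=\kappa_n\sigma_i\eta_i$. Perturbations of a synchronized orbit $x_s(t)$ therefore obey
\begin{equation}
\delta x_i(t_{n+1})=J(T,x_s(t_n))\sum_j(\delta_{ij}-\kappa_nL_{ij})\,\delta x_j(t_n). \label{lin}
\end{equation}
This is the variational equation of a lattice of maps coupled through all of their components (compare Ref.~\cite{JJ}). The factors acting on the node index commute with those acting on the state, whether or not $L$ is diagonalizable. Iterating Eq.~(\ref{lin}) gives our first result.

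\textbf{Result 1.} \emph{On every orbit in $\Lambda$, with $h$ its largest Lyapunov exponent, and for every complex $\lambda$, the master stability function is}
\begin{equation}
M(\lambda)=h+\frac1{KT}\ln|P(\lambda)|,\qquad P(\lambda)=\prod_{n=1}^K(1-\kappa_n\lambda). \label{msf}
\end{equation}

The listening step can also be used with the ordinary input $U_i=\gamma[\sigma_ir_i-H(x_i)]$, switched off during the listening windows. By Eq.~(\ref{sep}), the variational equation is then the nonadaptive one, $\dot{\bar x}=[DF-\xi\Gamma DH]\bar x$ with $\xi=\gamma\lambda$, except during a fraction $\tau/T$ of the time. Suppose the nonadaptive propagator is bounded by $Ce^{-\mu(t-t')}$ on $\Lambda$. Gronwall's inequality then gives
\begin{equation}
M\le-\mu+C|\xi|\max_\Lambda\|\Gamma DH\|\,\tau/T.
\end{equation}
Every uniformly stable nonadaptive coupling thus remains stable for small $\tau/T$, however short the adaptation time $T$ is. From here on we use Eq.~(\ref{act}), which does better.

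\subsection{Drift, noise, and the absence of bubbling}

We now return to the full system, with the general timing of Sec.~II. We assume
\begin{equation}
|\dot A_{ij}|\le\Omega,\qquad |f_i|,\ |e_i|,\ |k_i^{(d+1)}|\le\epsilon, \label{dist}
\end{equation}
where $k_i^{(d+1)}$ is the time derivative of order $d+1$. Let $\Delta(t)=\max_{i,j}|x_i(t)-x_j(t)|$. The following is proved in Appendix I.

\textbf{Result 2.} \emph{Let $\Lambda$ be asymptotically stable for the uncoupled flow and satisfy (O) and (C). Let $\mathcal A$ be a compact set of matrices with positive row sums, all of whose transverse eigenvalues satisfy}
\begin{equation}
|P(\lambda)|<e^{-h_pKT}. \label{crit}
\end{equation}
\emph{Then there are $\delta,C,\mu>0$ with the following property. If $A(t)\in\mathcal A$, if $\Omega,\epsilon\le\delta$, and if all $x_i(t_0)$ lie within $\delta$ of one point of $\Lambda$, then}
\begin{equation}
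\Delta(t)\le C\big[e^{-\mu(t-t_0)}\Delta(t_0)+\epsilon\big]\qquad\text{for all }t\ge t_0. \label{iss}
\end{equation}
\emph{The estimate made in cycle $n$ has an error $|\sigma_ik_i(t_{n,i})-1|$ obeying the same bound at $t=t_n$.}

Equation (\ref{iss}) holds at every time and for every disturbance allowed by Eq.~(\ref{dist}), so it excludes bubbling. The couplings may change by a large amount in total, and links may appear or disappear, provided that they do so slowly. If $A$ is a fixed function of $\Omega t$ with bounded derivatives and $f_i=e_i=0$, the residual error is $O(\Omega^{d+1})$, where $d$ can be chosen freely.

Suppose next that $A_{ij}\ge0$ and that the network has a directed spanning tree. The stochastic matrix $I-L$ then has a simple eigenvalue $1$, and its other eigenvalues satisfy $|\alpha|\le1$, $\alpha\ne1$. With $K=1$ and $\kappa=1/2$, we have $|P(\lambda)|=|1+\alpha|/2<1$. Condition (\ref{crit}) becomes
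\begin{equation}
T<\frac1{h_p}\min_{\alpha\ne1}\ln\frac2{|1+\alpha|}.
\end{equation}
Hence \emph{every nonnegatively weighted network with a directed spanning tree synchronizes locally, without bubbling, once $T$ is small enough.} By continuity of the eigenvalues, one $T$ serves for any compact family of such networks. The spanning tree is also necessary. Without it there are two groups of nodes that receive nothing from outside. These groups can follow two different free orbits, which is incompatible with Eq.~(\ref{iss}) when $h_p>0$.

\subsection{Optimal synchronizability}

Let the transverse eigenvalues be known only to lie in an interval $I=[\lambda^-,\lambda^+]$, where $\lambda^->0$ and $s=\lambda^+/\lambda^->1$. We again take constant couplings and $t_{n,i}=nT$, and we choose
\begin{equation}
\frac1{\kappa_n}=\frac{\lambda^++\lambda^-}2+\frac{\lambda^+-\lambda^-}2\cos\frac{(2n-1)\pi}{2K},\qquad n=1,\dots,K.
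\end{equation}
Then $P$ is a rescaled Chebyshev polynomial $\mathcal T_K$, and $\max_I|P|=1/\mathcal T_K(y_0)$ with $y_0=(s+1)/(s-1)$. Since $\mathcal T_K(y)=\cosh(K\operatorname{arccosh}y)$ for $y\ge1$, Eq.~(\ref{msf}) gives
\begin{equation}
\max_IM\to h-T^{-1}\operatorname{arccosh}y_0\qquad(K\to\infty).
\end{equation}
For $h>0$, this limit is negative exactly when $s<\coth^2(hT/2)$.

To see that this cannot be improved, we call a strategy \emph{alternating} if it has the following properties.
\begin{itemize}
\item[(i)] The received signal is recorded only in one window at the start of each cycle of length $T$, and all inputs vanish in that window.
\item[(ii)] All nodes apply the same differentiable, causal rule to the history of their own state and of the recorded signal $r_i/k_i$.
\item[(iii)] The inputs vanish on every synchronized orbit near $\Lambda$.
\end{itemize}
The rule may vary with time, have unlimited memory, and be given the true $k_i$. Our strategy is alternating, because $\sigma_i\eta_i$ is unchanged when $r_i$ is rescaled.

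Consider a mode $\delta x_i=c_i\bar x$ of any alternating strategy, with $\sum_jL_{ij}c_j=\lambda c_i$. The recorded signal is perturbed by $c_i(1-\lambda)DH\bar x$, and $\lambda$ enters nowhere else. By (i), the data from a window do not affect $\bar x$ until that window has ended. Each cycle therefore raises the degree in $\lambda$ by at most one. It follows that $\bar x(nT)=Q_n(\lambda)\bar x(0)$, where $Q_n$ is a real matrix polynomial of degree at most $n$. By (iii), $Q_n(0)=J(nT,x_s(0))$.

Suppose that $M(\lambda)<0$ for every $\lambda\in I$. The closed sets $I_j=\{\lambda\in I:\sup_n\|Q_n(\lambda)\|\le j\}$ then increase to $I$, so their measures $|I_j|$ tend to $|I|$. For a real polynomial $q$ of degree at most $n$, the inequalities of Chebyshev and Remez \cite{BE} state that
\begin{equation}
|q(0)|\le\mathcal T_n(y_0)\max_I|q|,\qquad \max_I|q|\le\mathcal T_n\!\left(\frac{2|I|}{|I_j|}-1\right)\max_{I_j}|q|.
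\end{equation}
We apply them to the entries of $Q_n$ and let $n\to\infty$, obtaining
\begin{equation}
hT\le\operatorname{arccosh}y_0+\operatorname{arccosh}\big(2|I|/|I_j|-1\big).
\end{equation}
The last term vanishes as $j\to\infty$, and so $s\le\coth^2(hT/2)$.

\textbf{Result 3.} \emph{Assume (O) and (C). On an orbit with $h>0$, the supremum of the synchronizability ratio over all alternating strategies is}
\begin{equation}
s^*=\coth^2(hT/2). \label{opt}
\end{equation}
\emph{The strategy of Sec.~II achieves every smaller ratio without knowing the couplings. For stability on all orbits at once, the same statements hold with $h=h_p$.}

In this class, therefore, ignorance of the couplings costs no synchronizability. For small $T$, $s^*\simeq4/(hT)^2$. Related limits are known for linear time-invariant systems with known diffusive coupling or feedback. Our $K=1$ value, $\coth(hT/2)$, corresponds to the eigenratio condition of Ref.~\cite{YX} for one unstable pole. Equation (\ref{opt}) has the form of the optimal gain margin for such a pole \cite{KT}.

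\section{Application to the R\"ossler system}

We take $x=(u,v,w)^T$ and
\begin{equation}
F(x)=\big[-v-w,\ \ u+av,\ \ b+(u-c)w\big]^T,\qquad a,b,c>0,\quad c^2\ne4ab.
\end{equation}
This includes the values $a=b=0.2$, $c=7$ of Ref.~\cite{SBCO}. We need two facts about orbits that are bounded for all $t\in\mathbb R$.

First, $w>0$ on such an orbit. The region $w>0$ is forward invariant, so otherwise $w\le0$ at all sufficiently early times. At those times $\frac d{dt}[(u^2+v^2)/2+w]=av^2+b-cw\ge b$, which contradicts boundedness.

Second, $u\equiv a+c$ is impossible. It would give $w=-v$, and hence $\dot w=-u+aw$. Since also $\dot w=b+aw$, we would have $a+c=-b$.

\subsection{The alternating strategy}

As in Ref.~\cite{SBCO}, let $H=u$ and $\Gamma=[1,0,0]^T$. To check (C), note that $\psi(t)=[J(t,x)^{-1}]^T\psi$ solves $\dot\psi=-DF^T\psi$. If $\psi_1\equiv0$, this equation reads
\begin{equation}
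\psi_2=-w\psi_3,\qquad\dot\psi_2=-a\psi_2,\qquad\dot\psi_3=-(u-c)\psi_3.
\end{equation}
Differentiating the first relation gives $(aw+b)\psi_3=0$. Since $w>0$, we obtain $\psi=0$.

To check (O), let $\delta x$ solve the variational equation with $\delta u=-\rho u$. The first component of that equation forces $\delta x=-\rho x+(0,-q,q)^T$ for some function $q(t)$. The other two components give
\begin{equation}
\dot q=aq,\qquad \rho\,(uw-b)=(u-c-a)\,q.
\end{equation}
If $q\ne0$, it grows exponentially, so $u\to a+c$. The limit set of the orbit would then contain an orbit with $u\equiv a+c$, which we have excluded. Thus $q=0$. If now $\rho\ne0$, then $uw\equiv b$ and $\dot w=2b-cw$. Boundedness gives $w\equiv2b/c$ and $u\equiv c/2$. The first two R\"ossler equations then require $u=aw$, that is, $c^2=4ab$. Hence $\rho=0$ and $\delta x=0$.

Conditions (O) and (C) therefore hold on \emph{every} compact invariant set of the R\"ossler system. Results 1 and 3 apply to all such sets, and Result 2 applies to all asymptotically stable ones. With the input and output of Ref.~\cite{SBCO}, the bubbling-free ratio $s_p$ can thus be made arbitrarily large. It can exceed the nonadaptive value $s_p=10.5$ once $h_pT<0.63$, and even the typical-orbit value $s_t=23.5$ once $h_pT<0.41$.

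\subsection{The original strategy}

We now ask whether the unmodified scheme (\ref{old}) must lower synchronizability. Differentiating $\sigma_i$ gives $\dot\sigma_i=-r_i[\sigma_ir_i-H(x_i)]/\langle r_i^2\rangle_\nu$. We linearize with $\delta x_i=c_i\bar x$ and $k_i\delta\sigma_i=-\lambda c_i\theta$. Writing $\xi=\gamma\lambda$ and $W=\langle H^2\rangle_\nu$, we find
\begin{equation}
\dot{\bar x}=DF\,\bar x-\xi\Gamma E,\qquad\dot\theta=-\frac HW\,E,\qquad E=DH\,\bar x+H\theta. \label{oldmsf}
\end{equation}
These are the master stability equations of Ref.~\cite{SBCO}, with the adaptation variable used there divided by $W$.

In the generalized scheme of that paper, which has a parameter $\phi$, the same substitution multiplies $\dot\theta$ by $2-\phi$. The choice $\phi=2$ was reported to recover the nonadaptive range for large $\nu$. However, it makes $\theta$ constant for every $\nu$. An error in $\sigma_i$ is then not corrected at linear order, so this choice does not give a negative master stability function.

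For $\phi=1$ and nearly constant $H$, Eq.~(\ref{oldmsf}) passes $DH\bar x$ through a high-pass, or washout, filter. The phase lead of such a filter can be stabilizing \cite{HLA}. This suggests the choice
\begin{equation}
H=H_0+u+\beta\ln w,\qquad\Gamma=[0,-1,0]^T, \label{out}
\end{equation}
with constants $H_0$ and $\beta$. In Appendix II we prove the following.

\textbf{Result 4.} \emph{Let $\Lambda$ be any compact invariant set of the R\"ossler system in the half-space $v>-c/(2a)$. Take $\beta$ sufficiently large, then any $\nu>a+\beta$, and then $H_0$ sufficiently large. There is a $\xi_0$ such that, for every $\xi>\xi_0$ and every orbit in $\Lambda$, $M(\xi)<0$ for the adaptive scheme (\ref{old}) and $M(\xi)>0$ for the nonadaptive scheme $\sigma_i=1/k_i$.}

With adaptation, then, $s_t=s_p=\infty$. Without it, the stable range of every orbit is bounded above. If $\Lambda$ contains a periodic orbit with $h>0$, continuity of its Floquet multipliers also excludes small $\xi$, so the nonadaptive $s_p$ is finite or there is no stable range at all. The loss of synchronizability observed in Ref.~\cite{SBCO} is therefore not a general property of that scheme.

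The plane $v=-c/(2a)$ lies midway between the two fixed points, and for $a=0.2$, $c=7$ the hypothesis reads $v>-17.5$. The familiar attractor, which winds around the inner fixed point, satisfies this according to its standard numerical portraits. We take that fact about the uncoupled system as given and do not prove it.

\section{Conclusion}

We have shown that unknown, drifting couplings need not limit the synchronization of chaotic networks. Estimating the coupling jointly with the neighbors' displacement, while the inputs are off, leads to the master stability function (\ref{msf}). The synchronizability is then optimal among alternating strategies and grows without bound as the cycle is shortened. Every network with a spanning tree can be synchronized, with the bound (\ref{iss}) in place of bubbling. We have also shown that the original adaptive scheme can enlarge the stable range from bounded to unbounded.

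These results are local, like those of any master stability analysis. The choice of $T$ requires a bound on the network spectrum. The matrices $G_o$ and $G_c$ become nearly singular as $\tau\to0$, so short cycles amplify noise and call for larger inputs, and the constants in Result 2 depend on $\tau$, $d$, and the gains. Finding the best cycle length for a given noise level remains open.

\section*{APPENDIX I: Nonlinear stability of the alternating strategy}

\emph{Invertibility.} For $x\in\Lambda$, analyticity and (C) make $G_c$ positive definite. Likewise (O) makes $G_o$ positive definite when $d=0$, uniformly on $\Lambda$ by compactness. For general $d$, a null vector of $G_o$ gives a polynomial $\pi$ and a vector $\eta$ with $\pi(t)H+DH\,J(t,x)\eta=0$ for all $t$. Suppose $\pi\not\equiv0$, and put $x_t=\Phi^tx$ and $\eta_t=J(t,x)\eta/\pi(t)$ for large $t$. Since $\pi(t+t')/\pi(t)\to1$, we have
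\begin{equation}
H(\Phi^{t'}x_t)+DH(\Phi^{t'}x_t)J(t',x_t)\eta_t\to0\qquad(t\to\infty),
\end{equation}
uniformly for $0\le t'\le\tau$. The vector $(1,\eta_t)$ has norm at least one, so this contradicts the uniform bound for $d=0$. Hence $\pi\equiv0$, and (O) gives $\eta=0$. By continuity, $G_o^{-1}$ and $G_c^{-1}$ are bounded near $\Lambda$.

\emph{One cycle.} Put $X_j=x_j(t_n)$, $\Delta=\Delta(t_n)$, and $R=\Delta^2+\Omega\Delta+\epsilon$. We take $X_1$ near $\Lambda$ and $\Delta,\Omega,\epsilon$ small. The constants implied below are uniform in $X_1$, in $A(t)\in\mathcal A$, and in the timing.

Fix $i$, and write $x=x_i(t_{n,i})$ and $J_i=J(t_{n,i}-t_n,X_i)$. No input acts before $t_n+2\tau$. Therefore, for $0\le t'\le\tau$,
\begin{equation}
x_j(t_{n,i}+t')=\Phi^{t'}x+J(t',x)J_i(X_j-X_i)+O(\Delta^2+\epsilon),
\end{equation}
and so
\begin{equation}
r_i(t_{n,i}+t')=k_i(t_{n,i}+t')H(\Phi^{t'}x)+DH(\Phi^{t'}x)J(t',x)J_i\sum_jA_{ij}(t_n)(X_j-X_i)+O(R).
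\end{equation}
By Eq.~(\ref{dist}), $k_i(t_{n,i}+t')$ differs by $O(\epsilon)$ from its Taylor polynomial of degree $d$. The fit (\ref{fit}) is a bounded linear map, and it is exact on linear combinations of the components of $Y$. Since $k_i$ is bounded away from zero on $\mathcal A$, it yields
\begin{equation}
\sigma_ik_i(t_{n,i})=1+O(R),\qquad\sigma_i\eta_i=-J_i\sum_jL_{ij}(t_n)X_j+O(R). \label{est}
\end{equation}
In particular, $U_i=O(\Delta+\epsilon)$.

Now set $y_i(t)=\Phi^{-(t-t_n)}x_i(t)$, which satisfies
\begin{equation}
\dot y_i=J(t-t_n,y_i)^{-1}(\Gamma U_i+f_i).
\end{equation}
It follows that $y_i=X_i+O(\Delta+\epsilon)$ throughout the cycle. At $t=t_{n,i}+t'$ we thus have $J(t-t_n,y_i)^{-1}\Gamma=J_i^{-1}B(t',x)+O(\Delta+\epsilon)$. Integrating with Eq.~(\ref{act}) gives $y_i(t_{n+1})=X_i+\kappa_n\sigma_iJ_i^{-1}\eta_i+O(R)$, that is,
\begin{equation}
x_i(t_{n+1})=\Phi^{t_{n+1}-t_n}\Big(X_i-\kappa_n\sum_jL_{ij}(t_n)X_j\Big)+O(R). \label{cycle}
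\end{equation}

\emph{A block of cycles.} Fix an integer $\ell$, and consider $\ell K$ consecutive cycles of total duration $S\le\ell KT$. Let $X_j$, $\Delta$, $R$, and $L$ refer to the start of the block. Within the block $L$ changes by $O(\Omega)$. Expanding Eq.~(\ref{cycle}) about the free orbit of $X_1$ and iterating, we find the final states
\begin{equation}
X_i^+=\Phi^SX_1+J(S,X_1)\sum_j[P(L)^\ell]_{ij}(X_j-X_1)+O(R). \label{block}
\end{equation}

By Eq.~(\ref{crit}) and compactness, we can choose $\varrho>\max|P(\lambda)|$ and $h'>h_p$ with $\varrho e^{h'KT}<1$. Let $\bar L$ be the map induced by $L$ on $\mathbb R^N$ modulo constant vectors. The resolvent of $P(\bar L)$ is bounded on the circle of radius $\varrho$, uniformly on $\mathcal A$. Cauchy's formula then gives $\|P(\bar L)^\ell\|\le C_1\varrho^\ell$. Also $\|J(t,x)\|\le C_2e^{h't}$ on $\Lambda$. Since $\Delta$ is a norm on configurations modulo synchronized ones, we can fix $\ell$ so that the linear term in Eq.~(\ref{block}) contributes at most $\Delta/4$ to the final error $\Delta^+$ when $X_1\in\Lambda$. It contributes at most $\Delta/3$ when $X_1$ lies in a small compact neighborhood $\mathcal V$ of $\Lambda$. For small $\Delta$ and $\Omega$ we conclude that
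\begin{equation}
\Delta^+\le\tfrac12\Delta+C_3\epsilon,\qquad X_1^+=\Phi^SX_1+O(\Delta+\epsilon). \label{contr}
\end{equation}

An asymptotically stable compact set has a smooth Lyapunov function that decreases strictly outside the set \cite{Wil}. We take $\mathcal V$ to be a small sublevel set of this function. Then $\Phi^S\mathcal V$ stays a positive distance from the complement of $\mathcal V$, uniformly for $4\tau\le S\le\ell KT$. Hence $X_1^+\in\mathcal V$ when $\Delta+\epsilon$ is small. For small $\delta$, Eq.~(\ref{contr}) therefore applies to every block by induction. After $j$ blocks the error is at most $2^{-j}\Delta(t_0)+2C_3\epsilon$, and within a block it is $O(\Delta+\epsilon)$. This proves Eq.~(\ref{iss}) with $\mu=\ln2/(\ell KT)$. The bound on $\sigma_i$ follows from Eq.~(\ref{est}).

\emph{Timing without clocks.} Suppose that a smooth angle $\Theta(x)$ satisfies $0<\omega_1\le\dot\Theta\le\omega_2$ along the free flow near $\Lambda$. Let node $i$ begin cycle $n$ when its own unwrapped angle first reaches $n\Theta_0$, and let $t_n$ be the earliest of these times. We choose the step $\Theta_0$ and the window so that $4\tau<\Theta_0/\omega_2$ and $\Theta_0/\omega_1<T$. During a cycle all nodes stay within $O(\Delta+\epsilon)$ of one free orbit. The cycle length then lies in $[4\tau,T]$, and the next starting times differ by $O(\Delta+\epsilon)\le\tau$. The timing assumptions are thus maintained by the same induction.

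\section*{APPENDIX II: Strong coupling limit of the original strategy}

All bounds in this appendix are uniform over the orbits in $\Lambda$, on which $w$ is bounded away from zero.

\emph{Normal form.} Consider $\dot{\bar x}=DF\bar x+\Gamma U$, with $\bar x=(\delta u,\delta v,\delta w)^T$ and with $H$ and $\Gamma$ given by Eq.~(\ref{out}). Put
\begin{equation}
z=\delta w/w,\qquad y=DH\bar x=\delta u+\beta z,\qquad p=\beta+b/w,\qquad a_1=a+\beta.
\end{equation}
The third component of the equation is $\dot z=\delta u-(b/w)z=y-pz$. The first is $\delta v=-\delta\dot u-wz$. Substituting both in the second gives
\begin{equation}
U=\frac d{dt}\big[\delta\dot u-a\,\delta u+(w+1)z\big]+\Big(\frac bw-aw\Big)z=\ddot y-a_1\dot y+b_1y+b_2z. \label{nf}
\end{equation}
The second equality follows from $\delta u=y-\beta z$ and $\dot z=y-pz$, and it defines $b_1$ and $b_2$. These are smooth functions of the state that do not depend on $H_0$, $\nu$, or $\xi$. The map from $\bar x$ to $(y,\dot y,z)$ and its inverse are bounded.

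\emph{The slow coefficient.} Let $Z$ and $\zeta$ be the solutions of $\dot Z=H-pZ$ and $\dot\zeta=1-p\zeta$ that are bounded for all $t$. We define
\begin{equation}
g=H/W,\qquad\Psi=\ddot H-a_1\dot H+b_1H+b_2Z.
\end{equation}
Since $\zeta$ lies between the extreme values of $1/p$, we have $\zeta=1/\beta+O(\beta^{-2})$. The R\"ossler equations give
\begin{equation}
\frac bw-aw=c+2av+\frac d{dt}(\ln w-v+au).
\end{equation}
Using Eq.~(\ref{nf}) with $(y,z)=(1,\zeta)$, we obtain
\begin{equation}
b_1+b_2\zeta=\frac{c+2av}\beta+O(\beta^{-2})+\dot S_1, \label{mean}
\end{equation}
where $S_1$ is bounded. By hypothesis $c+2av$ has a positive minimum on $\Lambda$. We fix $\beta$ so large that the sum of the first two terms in Eq.~(\ref{mean}) has a positive lower bound, and then we fix $\nu>a_1$.

As $H_0\to\infty$, we have $W=H_0^2/\nu+O(H_0)$ and $Z=H_0\zeta+O(1)$. Hence $gH=\nu+O(1/H_0)$ and $g\Psi=\nu(b_1+b_2\zeta)+O(1/H_0)$. We can therefore fix $H_0$ so that, for some $C_0>0$,
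\begin{equation}
g\Psi-\nu\dot S_1\ge C_0,\qquad 2gH-\nu-a_1\ge C_0. \label{pos}
\end{equation}
The functions $g$, $\Psi$, $\dot g$, and $\dot\Psi$ are bounded. From now on only $\omega=\sqrt\xi$ varies.

\emph{With adaptation.} Here $U=-\xi E$, $E=y+H\theta$, and $\dot\theta=-gE$. With $E_1=\dot y+\dot H\theta$ and $\tilde z=z+Z\theta$, Eq.~(\ref{nf}) gives
\begin{align}
\dot E&=E_1-gHE,\nonumber\\
\dot E_1&=a_1E_1-(\xi+b_1+g\dot H)E-b_2\tilde z+\Psi\theta,\\
\dot{\tilde z}&=-p\tilde z+(1-gZ)E.\nonumber
\end{align}
We introduce $\chi=(\chi_1,\chi_2,\chi_3)$ and $\vartheta$ by
\begin{equation}
\chi_1=\omega(E-\Psi\theta/\xi),\qquad\chi_2=E_1,\qquad\chi_3=\omega^{1/2}\tilde z,\qquad\vartheta=\theta-gE_1/\xi.
\end{equation}
For each fixed $\xi$, this change of variables and its inverse are bounded. Substitution gives
\begin{align}
\dot\chi&=\begin{pmatrix}-gH&\omega&0\\-\omega&a_1&0\\0&0&-p\end{pmatrix}\chi+O(\omega^{-1/2})|\chi|+O(\omega^{-1})|\vartheta|,\label{fast}\\
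\dot\vartheta&=-\omega^{-2}g\Psi\vartheta+O(\omega^{-2})|\chi|+O(\omega^{-4})|\vartheta|.
\end{align}
The form $V_1=|\chi|^2-(\nu+a_1)\chi_1\chi_2/\omega$ is positive definite for large $\omega$, and
\begin{equation}
\dot V_1=-(2gH-\nu-a_1)\chi_1^2-(\nu-a_1)\chi_2^2-2p\chi_3^2+O(\omega^{-1/2})|\chi|^2+O(\omega^{-1})|\chi||\vartheta|.
\end{equation}
Let $V=V_1/\omega+e^{2\nu S_1/\xi}\vartheta^2$. By Eq.~(\ref{pos}), there are $C_4,C_5>0$ such that, for all large $\omega$,
\begin{equation}
\dot V\le-C_4\omega^{-1}|\chi|^2+C_5\omega^{-2}|\chi||\vartheta|-C_0\omega^{-2}\vartheta^2.
\end{equation}
The middle term is at most $\frac12C_0\omega^{-2}\vartheta^2+O(\omega^{-2})|\chi|^2$. Hence $\dot V\le-C_0V/(4\xi)$ for all large $\xi$, and $M(\xi)\le-C_0/(8\xi)<0$ on every orbit.

\emph{Without adaptation.} Now $U=-\xi y$. The vector $\chi=(\omega y,\dot y,\omega^{1/2}z)$ obeys Eq.~(\ref{fast}) with $g=0$ and $\vartheta=0$. The indefinite form $V_2=\chi_1^2+\chi_2^2-\chi_3^2-a_1\chi_1\chi_2/\omega$ satisfies
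\begin{equation}
\dot V_2=a_1(\chi_1^2+\chi_2^2)+2p\chi_3^2+O(\omega^{-1/2})|\chi|^2.
\end{equation}
For large $\omega$ this gives $\dot V_2\ge\beta|\chi|^2\ge\beta V_2/2$. Any solution that starts with $V_2>0$ therefore grows exponentially, and $M(\xi)\ge\beta/4>0$ on every orbit. This proves Result 4.

\end{document}
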